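\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}{Claim}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\DeclareMathOperator{\dc}{dc}
\DeclareMathOperator{\dup}{dup}
\DeclareMathOperator{\loss}{loss}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\lca}{lca}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}

\title{Gene Tree Parsimony Is Hard to Approximate\\ Even for Two Complete Gene Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Gene tree parsimony asks for a species tree that explains a collection of gene
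trees with as few deep coalescences, duplications or losses as possible. In
2011, Zhang asked whether the deep coalescence version has a constant-factor
approximation algorithm and whether it has an efficient parameterized
algorithm. We answer both questions for complete gene trees, that is, binary
trees that contain every taxon exactly once. Under the Unique Games Conjecture,
a proof of which was recently announced, the problem is NP-hard to approximate
within any constant factor, even for two gene trees. The same holds for the
loss, duplication-loss and duplication costs. On the other hand, for $t$
complete gene trees on $n$ taxa, the deep coalescence cost can be approximated
within a factor of $O(\log n)$ and minimized exactly in
$2^{O(\kappa)}\mathrm{poly}(n,t)$ time, where $\kappa$ is the optimal average
cost per gene tree.
\end{abstract}

\section{Introduction}

The history of a gene need not follow the history of the species that carry it.
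Two gene lineages may pass through an ancestral population without merging,
which is called \emph{deep coalescence}, and genes may be \emph{duplicated} and
\emph{lost}. As a result, trees inferred from different genes of the same taxa
often disagree.

\emph{Gene tree parsimony} resolves this disagreement by choosing a species
tree that requires the fewest such events. The duplication and loss costs go
back to Goodman et al.~\cite{goodman} and Guig\'o, Muchnik and
Smith~\cite{guigo}, and the deep coalescence cost to Maddison~\cite{maddison}.
Ma, Li and Zhang~\cite{mlz} proved that finding an optimal species tree is
NP-hard for the duplication and duplication-loss costs, and Zhang~\cite{zhang}
proved this for deep coalescence. Practical methods, such as that of Than and
Nakhleh~\cite{than}, either take exponential time or search only some of the
species trees. Zhang~\cite{zhang} closed his paper with two questions. Does the
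deep coalescence problem have a polynomial-time algorithm with a constant
approximation ratio? Does it have an efficient parameterized algorithm?

Earlier lower bounds on approximation concern the duplication cost. Blin et
al.~\cite{blin} proved APX-hardness for five uniquely labelled gene trees.
Bansal and Shamir~\cite{bs} obtained W[2]-hardness and logarithmic
inapproximability from the corresponding results for rooted triplet
inconsistency~\cite{bgj}. Their observation carries over to deep coalescence if
gene trees may omit taxa and the species tree is restricted to the taxa of each
gene tree: a three-leaf gene tree then costs $0$ or $1$ according to whether
the species tree displays it. However, these instances consist almost entirely
of missing data. They say nothing about the basic setting in which every gene
is sampled once from every taxon. We call such gene trees \emph{complete}, and
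we know of no earlier approximation guarantee or inapproximability result for
deep coalescence on complete gene trees.

Our main result is that, assuming the Unique Games Conjecture
(UGC)~\cite{khot}, the deep coalescence problem is NP-hard to approximate
within any constant factor, even for \emph{two} complete gene trees
(Theorem~\ref{thm:main}). One complete gene tree is its own optimal species
tree, so the number of trees cannot be lowered. We obtain the same result for
the loss and duplication-loss costs (Corollary~\ref{cor:loss}) and, by a
separate reduction, for the duplication cost (Theorem~\ref{thm:dup}). A proof
of the UGC was announced in September 2026~\cite{ugt}. Given that result, none
of these problems has a constant-factor approximation algorithm unless
$\mathrm{P}=\mathrm{NP}$. We use the UGC only as a black box and state it as a
hypothesis wherever it is needed.

We complement these lower bounds with two unconditional algorithms for any
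number of complete gene trees (Theorem~\ref{thm:alg}). The first is an
$O(\log n)$-approximation algorithm for deep coalescence. The second is exact
and takes single-exponential time in the \emph{average} cost per gene tree.
Tractability in the \emph{total} cost, a parameter that grows with the number
of genes, can already be deduced from the fact that optimal species trees keep
all clusters common to the gene trees~\cite{lbe}.

The main step in our lower bound is a hardness result for vertex separators
(Proposition~\ref{prop:size}): it is hard to tell whether an $N$-vertex graph
falls into pieces of size $N^{\eps}$ after deleting $\eps N$ vertices, or keeps
a piece of size $N^{1/1000}$ after deleting any $N/16$ vertices. Lee~\cite{lee}
gave a logarithmic bicriteria approximation for separating a graph into small
pieces, and Bonnet~\cite{bonnet} recently ruled out constant-factor
approximations for treewidth and bisection. We need a polynomial gap between
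the sizes of the pieces, because the deep coalescence cost depends only on the
logarithms of these sizes.

Section~\ref{sec:prelim} defines the costs and states the results that we
quote. Section~\ref{sec:dc} proves the lower bound for deep coalescence and
losses, and Section~\ref{sec:dup} the one for duplications.
Section~\ref{sec:alg} contains the algorithms, and
Section~\ref{sec:conclusion} lists some open questions.

\section{Preliminaries and Definitions}\label{sec:prelim}

We write $[m]=\{1,\dots,m\}$ and use $\lg$ for the binary logarithm. The
\emph{density} of a subset of a finite set is the fraction of the elements that
it contains.

\subsection{Gene Trees, Species Trees and Their Costs}

Let $X$ be a set of $n\ge2$ taxa. An \emph{$X$-tree} is a rooted binary tree
whose leaves are labelled bijectively by $X$. The \emph{cluster} of a node is
the set of taxa below it, so an $X$-tree has $2n-1$ clusters. Every node is
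considered to be its own ancestor. For trees $T_1,\dots,T_j$ on disjoint sets
of taxa, some of which may be single leaves, we define the \emph{caterpillar}
$\cat(T_1,\dots,T_j)$ recursively: $\cat(T_1)=T_1$, and for $j>1$, the root has
the two subtrees $\cat(T_1,\dots,T_{j-1})$ and $T_j$.

Let a gene tree $G$ and a species tree $S$ be $X$-trees. For a nonempty set
$A\subseteq X$, let $\lca(A)$ be its lowest common ancestor in $S$. Each node
$g$ of $G$ is \emph{mapped} to the node $M(g)=\lca(A)$, where $A$ is the
cluster of $g$. An edge $gg'$ of $G$ is mapped to the path from $M(g)$ to
$M(g')$, and its \emph{length} is the number of edges on this path. Let
$\len(G,S)$ be the total length of the edges of $G$.

Let $\ell_G(A)$ be the number of maximal clusters of $G$ contained in $A$. If
$A\ne X$ is a cluster of $S$, then exactly $\ell_G(A)$ of the paths use the
edge of $S$ above $A$. The \emph{deep coalescence cost} counts all of these
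paths but one on each edge:
\begin{equation}\label{eq:dc}
 \dc(G,S)=\sum_{A}\bigl(\ell_G(A)-1\bigr),\qquad
 \len(G,S)=\sum_{A\ne X}\ell_G(A)=\dc(G,S)+2n-2,
\end{equation}
where the sums range over the clusters of $S$.

An internal node of $G$ is a \emph{duplication} if it is mapped to the same
node as one of its children, and a \emph{speciation} otherwise. The number of
duplications is $\dup(G,S)$. The number of losses, $\loss(G,S)$, is $\len(G,S)$
minus twice the number of speciations.

\begin{lem}[Zhang \cite{zhang}]\label{lem:zhang}
For all $X$-trees $G$ and $S$, we have $\loss(G,S)=\dc(G,S)+2\dup(G,S)$ and
$\dup(G,S)\le\dc(G,S)$.
\end{lem}

Every cost function $c$ defines the following problem.

\begin{trivlist}
\item \textsc{Species Tree}$(c)$
\item \textbf{Input:} $X$-trees $G_1,\dots,G_t$, not necessarily distinct.
\item \textbf{Output:} An $X$-tree $S$ that minimizes $\sum_{i=1}^t c(G_i,S)$.
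\end{trivlist}

\subsection{Unique Games and Influences}

A \emph{unique game} consists of a set $U$ of variables, a label set $[R]$, and
constraints $(u,v,\pi)$, where $u,v\in U$ and $\pi$ is a permutation of $[R]$.
A labelling $\lambda:U\to[R]$ \emph{satisfies} this constraint if
$\pi(\lambda(u))=\lambda(v)$. An assignment of lists $L(u)\subseteq[R]$
satisfies it if $\pi(L(u))\cap L(v)\neq\emptyset$. We use the UGC in the
following form.

\begin{thm}[Khot and Regev {\cite[Section 3]{kr}}]\label{thm:kr}
Assume the UGC. For every $\zeta>0$ and every integer $h$, there is an $R$ such
that it is NP-hard to distinguish the following cases for a unique game with
label set $[R]$.
\begin{description}
\item[Yes:] There are a set $U_0\subseteq U$ of density at least $1-\zeta$ and
a labelling that satisfies all constraints between variables in $U_0$.
\item[No:] For no set $U_0\subseteq U$ of density at least $\zeta$ does an
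assignment of lists of size at most $h$ satisfy all constraints between
variables in $U_0$.
\end{description}
\end{thm}

Let $\Sigma$ be a finite set, and give $\Sigma^R$ the uniform measure. If
$f=\sum_{J\subseteq[R]}f_J$ is the Efron--Stein decomposition of
$f:\Sigma^R\to[0,1]$, then the \emph{degree-$d$ influence} of coordinate $i$ is
$\Inf_i^{\le d}(f)=\sum_{J\ni i,\,|J|\le d}\|f_J\|_2^2$. It is nondecreasing in
$d$, and $\sum_i\Inf_i^{\le d}(f)\le d$. The next theorem is the case of
\cite[Theorem 3.1]{dmr} in which the inner product vanishes.

\begin{thm}[Dinur, Mossel and Regev \cite{dmr}]\label{thm:dmr}
Let $P$ be the transition matrix of a symmetric, irreducible and aperiodic
Markov chain on $\Sigma$, and let $\mu>0$. There are $d$ and $\delta>0$ with
the following property, for every $R$. If $f,g:\Sigma^R\to[0,1]$ have mean at
least $\mu$ and $\langle f,P^{\otimes R}g\rangle=0$, then some $i\in[R]$
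satisfies $\Inf_i^{\le d}(f)\ge\delta$ and $\Inf_i^{\le d}(g)\ge\delta$.
\end{thm}

\section{Hardness of Minimizing Deep Coalescence}\label{sec:dc}

This section is devoted to the following theorem.

\begin{thm}\label{thm:main}
Assume the UGC. It is NP-hard to approximate \textsc{Species Tree}$(\dc)$
within any constant factor, even if $t=2$.
\end{thm}

By Lemma~\ref{lem:zhang}, the cost $\alpha\dup+\beta\loss$ lies between
$\beta\dc$ and $(\alpha+3\beta)\dc$ for all $\alpha,\beta\ge0$. This gives the
following corollary.

\begin{cor}\label{cor:loss}
Assume the UGC, and fix $\alpha\ge0$ and $\beta>0$. It is NP-hard to
approximate \textsc{Species Tree}$(\alpha\dup+\beta\loss)$ within any constant
factor, even if $t=2$.
\end{cor}

The proof has three parts. In Section~\ref{sec:colours}, we show that it is
hard to separate a coloured graph into components that use few colours. The gap
in the number of colours is an arbitrarily large constant. In
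Section~\ref{sec:lamps}, we make the size of a component exponential in its
number of colours, which turns this gap into a polynomial gap in size. In
Section~\ref{sec:trees}, we encode the resulting graph in two gene trees so
that the cost per taxon reflects the logarithm of the component size.
Section~\ref{sec:proof} puts the parts together.

\subsection{Separating a Graph into Components with Few Colours}
\label{sec:colours}

Colourings in this section are arbitrary: adjacent vertices may have the same
colour. The reduction follows the long-code scheme of~\cite{dmr}, and it
deletes vertices according to wildcard symbols, as in~\cite{bk,svensson}. A
related unbounded gap is known for hypergraph labelling with colour
lists~\cite{ev,mv}. The feature that we need in addition is that every
component of a good solution misses most of the colours.

\begin{prop}\label{prop:colours}
Assume the UGC. For every integer $k\ge32$, there is an integer $q\ge2k$ such
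that it is NP-hard to distinguish the following cases for a graph $B$ whose
vertices are coloured from a set of $q$ colours.
\begin{description}
\item[Yes:] There is a set $D\subseteq V(B)$ of density at most $3/k$ such that
every component of $B-D$ uses at most $q/k$ colours.
\item[No:] Every set $D\subseteq V(B)$ such that every component of $B-D$ uses
at most $q/32$ colours has density at least $1/4$.
\end{description}
\end{prop}

\begin{proof}
Let $m=64k^2$. The set of colours is $[k]^m$, so $q=k^m$. Let $Z$ be a set of
$128k$ \emph{wildcards}, disjoint from $[m]$, and let $\Sigma=[m]\cup Z$. The
density of $Z$ in $\Sigma$ is less than $2/k$.

For each $I\subseteq[m]$ with $|I|\le64k$, we define a symmetric matrix $P_I$
on $\Sigma$. For $j\in[m]$ and $\sigma\in Z$, let
\[
 P_I(j,\sigma)=P_I(\sigma,j)=
 \begin{cases}1/|Z|&\text{if }j\in I,\\ 1/(2m)&\text{otherwise.}\end{cases}
\]
All other off-diagonal entries are $0$. The off-diagonal entries of a row sum
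to $1$ for $j\in I$, to $1/k$ for $j\in[m]\setminus I$, and to at most
$\frac12+\frac12$ for a wildcard. Hence we can choose nonnegative diagonal
entries that make $P_I$ stochastic. The resulting chain is irreducible, and it
is aperiodic because $P_I(j,j)>0$ for $j\in[m]\setminus I$. Moreover,
\begin{equation}\label{eq:support}
 P_I(y,y')>0\quad\Longrightarrow\quad
 y\in Z,\ \text{ or }\ y'\in Z,\ \text{ or }\ y=y'\in[m]\setminus I.
\end{equation}
Choose $d$ and $\delta$ so that Theorem~\ref{thm:dmr} holds with $\mu=1/16$ for
all of these finitely many matrices. We reduce from the problem in
Theorem~\ref{thm:kr} with $\zeta=1/k$ and $h=\lceil2qd/\delta\rceil$.

The vertices of $B$ are the triples $(u,a,z)\in U\times[k]^m\times\Sigma^R$.
The colour of $(u,a,z)$ is $a$, and the vertices with first entry $u$ form the
\emph{block} of $u$. For each constraint $(u,v,\pi)$, we join two distinct
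vertices $(u,a,z)$ and $(v,a',z')$ if every $i\in[R]$ satisfies
\[
 z_i\in Z,\quad\text{or}\quad z'_{\pi(i)}\in Z,\quad\text{or}\quad
 z_i=z'_{\pi(i)}=j\ \text{ for some $j\in[m]$ with }a_j=a'_j.
\]
Since $k$ and $R$ are constants, this takes polynomial time.

Suppose that the game is a Yes-instance, with set $U_0$ and labelling
$\lambda$. Let $D$ consist of the vertices $(u,a,z)$ with $u\notin U_0$ or
$z_{\lambda(u)}\in Z$. Its density is at most $3/k$. To every other vertex
$(u,a,z)$, assign the pair $(j,a_j)$, where $j=z_{\lambda(u)}$. The condition
for $i=\lambda(u)$ shows that adjacent vertices of $B-D$ are assigned the same
pair. Thus, all colours in a component agree in one coordinate, and there are
at most $q/k$ of them.

Now suppose that some set $D$ of density less than $1/4$ leaves only components
with at most $q/32$ colours. We show that the game is not a No-instance. Given
a distribution of the components of $B-D$ over two \emph{sides} $Y_1$ and
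$Y_2$, call a variable \emph{split} if both sides have density at least $1/8$
in its block.

\begin{clm}\label{clm:split}
The sides can be chosen so that at least a quarter of the variables are split.
\end{clm}

\begin{proof}
In more than half of the blocks, $D$ has density less than $1/2$. Consider such
a block, and let $w_1,w_2,\dots$ be the densities of the components of $B-D$ in
it. Then $1/2<\sum w_i\le1$. Also, $w_i\le1/32$ because all colours are equally
frequent in the block. Put each component on a random side, independently, and
let $W$ be the difference between the densities of the two sides in the block.
Then $\mathbb{E}[W^2]=\sum w_i^2\le1/32$, so $|W|<1/4$ with probability at
least $1/2$. In this event the variable is split. The claim follows by taking
expectations.
\end{proof}

\begin{clm}\label{clm:close}
Any two sets $C,C'\subseteq[k]^m$ of density at least $1/16$ contain colours
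$a\in C$ and $a'\in C'$ that differ in at most $64k$ coordinates.
\end{clm}

\begin{proof}
Let $\rho$ be the Hamming distance between the two sets, and let $\phi(a)$ be
the distance from $a$ to $C$. Changing one coordinate changes $\phi$ by at most
$1$, so the Efron--Stein inequality gives $\Var\phi\le m/4$ (see
\cite[Chapter 3]{blm}). For independent uniform colours $a$ and $a'$, we also
have $\Var\phi=\frac12\mathbb{E}[(\phi(a)-\phi(a'))^2]\ge\rho^2/256$. Hence
$\rho\le8\sqrt m=64k$.
\end{proof}

Fix sides as in Claim~\ref{clm:split}, and let $U_0$ be the set of split
variables. For $s\in\{1,2\}$, let $f^s_{u,a}(z)$ be $1$ if $(u,a,z)\in Y_s$ and
$0$ otherwise. Let $L(u)$ be the set of all $i\in[R]$ such that
$\Inf_i^{\le d}(f^s_{u,a})\ge\delta$ for some $s$ and $a$. Then $|L(u)|\le h$.

Consider a constraint $(u,v,\pi)$ with $u,v\in U_0$. Since $Y_1$ has density at
least $1/8$ in the block of $u$, the function $f^1_{u,a}$ has mean at least
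$1/16$ for at least a $1/16$ fraction of the colours $a$. The same is true of
$f^2_{v,a'}$. By Claim~\ref{clm:close}, we can choose such colours $a$ and $a'$
so that $I=\{j:a_j\ne a'_j\}$ has at most $64k$ elements. Let $f=f^1_{u,a}$,
and let $g(y)=f^2_{v,a'}(z')$, where $z'_{\pi(i)}=y_i$ for all $i$. If
$f(z)=g(y)=1$ and $P_I^{\otimes R}(z,y)>0$, then \eqref{eq:support} shows that
$B$ has an edge between $(u,a,z)\in Y_1$ and $(v,a',z')\in Y_2$. This is
impossible because the sides are unions of components. Thus,
$\langle f,P_I^{\otimes R}g\rangle=0$, and Theorem~\ref{thm:dmr} yields an $i$
with $i\in L(u)$ and $\pi(i)\in L(v)$.

The lists therefore satisfy all constraints between variables in $U_0$. As
$U_0$ has density at least $1/4\ge\zeta$, the game is not a No-instance.
\end{proof}

\subsection{Turning Many Colours into Large Components}\label{sec:lamps}

Next we give each colour a lamp with many states and let a vertex change the
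state of the lamp of its own colour. This is a finite analogue of a wreath
product. That wreath products exponentiate the size of sets with small boundary
is known from the work of Erschler~\cite{erschler}. We prove the version that
we need using entropy.

\begin{prop}\label{prop:size}
Assume the UGC. For every $0<\eps<1/1000$, it is NP-hard to distinguish the
following cases for a graph $H$ with $N$ vertices and maximum degree at most
$N^\eps$.
\begin{description}
\item[Yes:] There is a set $D$ of at most $\eps N$ vertices such that every
component of $H-D$ has at most $N^\eps$ vertices.
\item[No:] For every set $D$ of at most $N/16$ vertices, $H-D$ has a component
with at least $N^{1/1000}$ vertices.
\end{description}
\end{prop}

\begin{proof}
Let $k=\lceil3/\eps\rceil$, and let $B$ be an instance from
Proposition~\ref{prop:colours}, with colouring $\chi:V(B)\to[q]$. Let
$\nu=|V(B)|$ and $Q=4\nu^2$. The vertex set of $H$ is $V(B)\times[Q]^q$. We
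join $(x,\omega)$ to $(y,\omega)$ if $xy$ is an edge of $B$, and we join
$(x,\omega)$ to $(x,\omega')$ if $\omega$ and $\omega'$ differ exactly in
coordinate $\chi(x)$. The edges of the second kind partition $V(H)$ into
cliques of size $Q$, which we call \emph{lines}. We have $Q^q\le N\le Q^{q+1}$,
so $H$ has polynomial size. Its maximum degree is at most
$\nu+Q\le Q^2\le N^{1/k}\le N^\eps$.

Suppose that $B$ is a Yes-instance, with set $D_0$, and let $D=D_0\times[Q]^q$.
Along a path in $H-D$, the first entry stays in one component of $B-D_0$, and
$\omega$ changes only in the coordinates that are colours of this component.
Every component of $H-D$ thus has at most
$\nu Q^{q/k}\le N^{2/k}\le N^\eps$ vertices. Moreover,
$|D|\le3N/k\le\eps N$.

Now suppose that $B$ is a No-instance, and let $|D|\le N/16$. Let $D^+$ be the
union of $D$ and all lines that have more than half of their vertices in $D$.
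Then $|D^+|\le2|D|\le N/8$. For $\omega\in[Q]^q$, let
$D^+_\omega=\{x:(x,\omega)\in D^+\}$. Define $C(x,\omega)$ to be the set of
colours in the component of $x$ in $B-D^+_\omega$, or the empty set if
$x\in D^+_\omega$.

For fixed $\omega$, deleting from $B$ the set $D^+_\omega$ and all $x$ with
$|C(x,\omega)|>q/32$ leaves only components with at most $q/32$ colours. These
vertices therefore have density at least $1/4$. So, if $(x,\omega)$ is a
uniformly random vertex of $H$, then $|C(x,\omega)|>q/32$ with probability at
least $1/4-1/8$, and
\begin{equation}\label{eq:many}
 \sum_{c\in[q]}\Pr[c\in C(x,\omega)]\ge\frac q{256}.
\end{equation}

Partition $V(H)$ into the components of $H-D$ and one singleton for each vertex
of $D$. Let $\Gamma$ be the part that contains the random vertex $(x,\omega)$,
and let $\omega_{-c}$ denote $\omega$ without coordinate $c$. Given $\Gamma$
and $\omega_{-c}$, the vertex $(x,\omega)$ is uniformly distributed over the
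vertices of $\Gamma$ that agree with $\omega_{-c}$.

Suppose that $c\in C(x,\omega)$. Then $\Gamma$ contains a vertex
$(y,\omega)\notin D^+$ with $\chi(y)=c$. At least $Q/2$ vertices of the line
through $(y,\omega)$ are not in $D$. All of them lie in $\Gamma$ and agree with
$\omega_{-c}$. On the other hand, at most $\nu$ vertices of $\Gamma$ have
second entry $\omega$. The conditional probability of the observed value
$\omega_c$, given $\Gamma$ and $\omega_{-c}$, is therefore at most
$\nu/(Q/2)=Q^{-1/2}$. Writing $\Ent$ for Shannon entropy, we obtain
\[
 \Ent(\omega_c\mid\omega_{-c},\Gamma)\ge
 \Pr[c\in C(x,\omega)]\cdot\tfrac12\lg Q.
\]
By the chain rule, the fact that conditioning does not increase entropy, and
\eqref{eq:many},
\[
 \mathbb{E}\bigl[\lg|\Gamma|\bigr]\ge\Ent(\omega\mid\Gamma)
 \ge\sum_{c\in[q]}\Ent(\omega_c\mid\omega_{-c},\Gamma)
 \ge\frac{q\lg Q}{512}\ge\frac{\lg N}{1000}.
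\]
Some part thus has at least $N^{1/1000}>1$ vertices, and this part is a
component of $H-D$.
\end{proof}

\subsection{Encoding a Graph in Two Gene Trees}\label{sec:trees}

Fix $0<\eps<1/1000$, and let $H$ be a graph with vertex set $[N]$ and maximum
degree at most $N^\eps$. Throughout this subsection, $N$ is assumed to exceed a
sufficiently large constant that depends only on~$\eps$. Let
$r=\lceil N^\eps\rceil$. The set $X$ contains
\begin{itemize}
\item an \emph{anchor} $x_v$ and $r$ \emph{loads} $b_{v,1},\dots,b_{v,r}$ for
each vertex $v$, and
\item a \emph{port} $p_e$ for each edge $e$.
\end{itemize}
Hence $Nr\le n\le3Nr$. The port of an edge $vw$ with $v<w$ is a \emph{$1$-port}
of $v$ and a \emph{$2$-port} of $w$. For $i\in\{1,2\}$, let
\[
 T_{v,i}=\cat(x_v,\ \text{the $i$-ports of $v$ in any order},\
 b_{v,1},\dots,b_{v,r}).
\]
The two gene trees are
\[
 G_1=\cat(T_{1,1},T_{2,1},\dots,T_{N,1})\qquad\text{and}\qquad
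 G_2=\cat(T_{N,2},T_{N-1,2},\dots,T_{1,2}).
\]
Both are $X$-trees. We abbreviate $\len(S)=\len(G_1,S)+\len(G_2,S)$.

The idea is that all loads of $v$ have to pay if a species tree places even one
port of $v$ far from $x_v$. This corresponds to deleting $v$ from $H$. The
opposite orders in $G_1$ and $G_2$ prevent a species tree from avoiding this
cost by being very unbalanced.

\begin{lem}\label{lem:yes}
If $H$ is a Yes-instance of Proposition~\ref{prop:size}, then some $X$-tree $S$
satisfies $\len(S)\le39\eps n\lg N$.
\end{lem}

\begin{proof}
Let $D$ be the set from the Yes case. For each component of $H-D$, form a group
consisting of the taxa of $T_{v,1}$ and $T_{v,2}$, for all vertices $v$ of the
component. These groups are disjoint because no edge joins two components. Each
has at most $N^\eps(2r+1)\le N^{3\eps}/2$ taxa. Every remaining taxon forms a
group of its own. To obtain $S$, build a balanced tree on each group and join
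these trees by a balanced tree. The subtree of a group has height at most
$3\eps\lg N$. Since $n\le N^2/2$, the tree $S$ has height at most $3\lg N$.

The two gene trees have fewer than $4n$ edges in total. If $v\notin D$, then
both ends of an edge of $T_{v,i}$ are mapped into the subtree of one group, so
this edge has length at most $3\eps\lg N$. The trees $T_{v,i}$ with $v\in D$
have at most $2\cdot4r\cdot\eps N\le8\eps n$ edges in total, and fewer than
$4N\le\eps n$ edges lie in no tree $T_{v,i}$. Each of these edges has length at
most $3\lg N$. Thus, $\len(S)\le12\eps n\lg N+27\eps n\lg N$.
\end{proof}

\begin{lem}\label{lem:no}
If $H$ is a No-instance of Proposition~\ref{prop:size}, then every $X$-tree $S$
satisfies $\len(S)\ge10^{-5}\,n\lg N$.
\end{lem}

\begin{proof}
We may assume that $\len(S)\le n\lg N$. Let $\tau=N^{1/1000}$, and call a node
of $S$ \emph{heavy} if its cluster contains at least $\tau$ anchors. Ancestors
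of heavy nodes are heavy, and no leaf is heavy. Call a vertex $v$ of $H$
\emph{bad} if, for some $i\in\{1,2\}$, the lowest common ancestor in $S$ of
$x_v$ and all $i$-ports of $v$ is heavy. We show that there are few heavy nodes
but many bad vertices.

\begin{clm}\label{clm:heavy}
There are at most $1+\len(S)/\tau$ heavy nodes.
\end{clm}

\begin{proof}
By \eqref{eq:dc}, it suffices to show that every cluster $A\ne X$ of $S$
contains at most $\ell_{G_1}(A)+\ell_{G_2}(A)$ anchors. Consider an anchor
$x_v\in A$, and let $A_i$ be the maximal cluster of $G_i$ with
$x_v\in A_i\subseteq A$. If $A_1$ contains a second anchor, then it contains
the taxa of $T_{1,1},\dots,T_{v,1}$. If $A_2$ contains a second anchor, then it
contains the taxa of $T_{v,2},\dots,T_{N,2}$.

Suppose that both happen. Then $A$ contains all anchors and all loads. It also
contains the port of every edge $ww'$ with $w<w'$: this port is in $T_{w,1}$
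and in $T_{w',2}$, and $w\le v$ or $w'>v$. This contradicts $A\ne X$. So $x_v$
is the only anchor in $A_i$ for some $i$, and we charge $x_v$ to the pair
$(i,A_i)$. No pair is charged twice.
\end{proof}

\begin{clm}\label{clm:bad}
More than $N/16$ vertices are bad.
\end{clm}

\begin{proof}
For a taxon $y$, let $\rho(y)$ be its highest ancestor in $S$ that is not
heavy. Let $v$ be a vertex that is not bad, and let $e$ be an edge incident to
$v$. Then $p_e$ is a $1$-port or a $2$-port of $v$, so $x_v$ and $p_e$ have a
common ancestor that is not heavy. Hence $\rho(x_v)=\rho(p_e)$. It follows that
$\rho(x_v)=\rho(x_w)$ for any two adjacent vertices $v$ and $w$ that are not
bad. After deleting the bad vertices from $H$, the anchors of each component
therefore lie below a single node that is not heavy. So each component has
fewer than $\tau$ vertices, and the claim follows because $H$ is a No-instance.
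\end{proof}

Let $b$ be a load of a bad vertex $v$, and choose $i$ as in the definition of a
bad vertex. The cluster of the parent of $b$ in $G_i$ contains $x_v$ and all
$i$-ports of $v$, so this parent is mapped to a heavy node. The length of the
edge of $G_i$ above $b$ is thus at least the distance in $S$ from $b$ to its
lowest heavy ancestor.

Let $j=\lfloor\frac12\lg\tau\rfloor$. A node of a binary tree has at most $2^j$
leaves within distance $j$ below it. By Claim~\ref{clm:heavy}, the number of
taxa that have a heavy ancestor within distance $j$ is at most
\[
 \sqrt\tau\left(1+\frac{n\lg N}{\tau}\right)=o(n).
\]
By Claim~\ref{clm:bad}, the bad vertices have more than $Nr/16\ge n/48$ loads.
Hence at least $n/50$ distinct edges of the gene trees have length at least
$j+1>(\lg N)/2000$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $H$ be an instance from Proposition~\ref{prop:size}. Instances of constant
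size can be decided directly, so we may assume that $N$ is large. We construct
$G_1$ and $G_2$ in polynomial time. By \eqref{eq:dc}, the total deep
coalescence cost of a species tree $S$ is $\len(S)-(4n-4)$. If $H$ is a
Yes-instance, then the optimal cost is at most $39\eps n\lg N$, by
Lemma~\ref{lem:yes}. If $H$ is a No-instance, then it is at least
$\frac12\cdot10^{-5}\,n\lg N$, by Lemma~\ref{lem:no}. The ratio between these
bounds exceeds $10^{-7}/\eps$, and $\eps$ can be chosen arbitrarily small.\qed

\begin{rem}
The duplication and loss costs are also defined for gene trees with repeated
labels. Joining $G_1$ and $G_2$ under a new root adds one duplication and no
losses. Corollary~\ref{cor:loss} therefore also holds for a single gene tree
with two copies of each taxon. The complexity of the loss and duplication-loss
problems for a single gene tree was noted as open in~\cite{klo}.
\end{rem}

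\section{Hardness of Minimizing Duplications}\label{sec:dup}

The duplication cost can be far smaller than the deep coalescence cost, so it
requires a different argument. We reduce from \textsc{Directed Feedback Vertex
Set} (DFVS), which asks for a smallest set of vertices that meets all cycles of
a digraph. DFVS is NP-hard to approximate within any constant factor under the
UGC~\cite{ghmrc,svensson}, and a direct NP-hardness proof was announced
in~\cite{dfvs}. A connection of the same kind is known between DFVS and the
hybridization number of two trees~\cite{kelk}.

\begin{thm}\label{thm:dup}
A polynomial-time $c$-approximation algorithm for \textsc{Species Tree}$(\dup)$
with $t=2$ yields a polynomial-time $2c$-approximation algorithm for DFVS.
Hence, assuming the UGC, it is NP-hard to approximate \textsc{Species
Tree}$(\dup)$ within any constant factor, even if $t=2$.
\end{thm}

\begin{proof}
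Let $(V,E)$ be a loopless digraph that has a cycle, and let $\mu=|V|+|E|$ and
$r=2\mu+1$. For each vertex or arc $o$, introduce a sequence $P_o$ of $r+1$ new
taxa, called a \emph{segment}. To \emph{stack} a segment $(y_0,\dots,y_r)$ on a
tree $T$ is to form $\cat(T,y_0,\dots,y_r)$, where $T$ is omitted if it is
empty. Except for $y_0$ when $T$ is empty, each $y_j$ is attached to an
existing tree $T'$ by a new node, the \emph{node of $y_j$}. This node is a
duplication if and only if $y_j$ lies below the lowest common ancestor in $S$
of the taxa of $T'$.

To construct $G_1$, do the following for each vertex $w$. Stack the segment of
each arc entering $w$ on its own empty tree, join the resulting trees
arbitrarily into one binary tree (empty if there is no such arc), and stack
$P_w$ on it. To construct $G_2$, do the following for each vertex $v$. Stack
$P_v$ on the empty tree, and then stack the segments of the arcs leaving $v$ on
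the result, one after another. In both cases, finish by joining the $|V|$ trees
arbitrarily. In total, fewer than $2\mu$ internal nodes of $G_1$ and $G_2$ are
not the node of any taxon.

Let $F$ be a minimum feedback vertex set. Order $V$ by listing $F$ first and
then the other vertices in topological order. Let $S$ be the caterpillar that
lists, for each $v$ in this order, the segment $P_v$ followed by the segments
of the arcs leaving $v$, as in $G_2$. The node of a taxon is not a duplication
if this taxon comes later in $S$ than all taxa of the tree to which it is
attached. This holds for all taxa in $G_2$. In $G_1$, it can fail only for the
taxa of segments $P_w$ with $w\in F$. The optimal cost is thus at most
$(r+1)|F|+2\mu\le2r|F|$.

Conversely, let $S$ be any species tree, and let $\Delta$ be its cost. Call a
segment $(y_0,\dots,y_r)$ \emph{broken} if, in one of the gene trees, the nodes
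of $y_1,\dots,y_r$ are all duplications. At most $\Delta/r$ segments are
broken. Suppose that an unbroken segment $P$ is stacked on a nonempty tree with
taxon set $Y$. Then some $y_j$ with $j\ge1$ does not lie below the node
$s=\lca(Y\cup\{y_0,\dots,y_{j-1}\})$, whereas $y_0$ does. So $\lca(P)$ is a
proper ancestor of $s$, and hence of $\lca(Y)$.

Let $F'$ be the set of vertices $w$ such that $P_w$ or the segment of an arc
entering $w$ is broken. Consider an arc $e=(v,w)$ with $w\notin F'$. In $G_2$,
the segment $P_e$ is stacked on a tree that contains $P_v$. In $G_1$, the
segment $P_w$ is stacked on a tree that contains $P_e$. Therefore, $\lca(P_w)$
is a proper ancestor of $\lca(P_v)$. This cannot hold for all arcs of a cycle,
so $F'$ is a feedback vertex set. If $S$ is a $c$-approximation, then
$|F'|\le\Delta/r\le2c|F|$.
\end{proof}

\section{Finding Good Species Trees}\label{sec:alg}

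We return to deep coalescence and allow any number $t$ of complete gene trees.
Define
\[
 f(A)=\frac1t\sum_{i=1}^t\bigl(\ell_{G_i}(A)-1\bigr)
\]
for each nonempty set $A\subseteq X$. By \eqref{eq:dc}, the average cost of a
species tree $S$ per gene tree is the sum of $f(A)$ over the clusters of $S$.
We denote this average by $\kappa(S)$, and its minimum by $\kappa$.

\begin{thm}\label{thm:alg}
\textsc{Species Tree}$(\dc)$ can be
\begin{enumerate}
\item[(i)] approximated within a factor of $9\lg\min\{n,2\kappa+2\}$ in
polynomial time, and
\item[(ii)] solved exactly in $2^{O(\kappa)}\mathrm{poly}(n,t)$ time.
\end{enumerate}
\end{thm}

By Lemma~\ref{lem:zhang}, part (i) also gives $O(\log n)$-approximation
algorithms for the costs in Corollary~\ref{cor:loss}.

Both algorithms start from a subfamily of the majority-rule
clusters~\cite{mm}. Let $\K$ be the family of all nonempty sets $A$ with
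$f(A)<1/2$. If $A$ is not a cluster of $G_i$, then $\ell_{G_i}(A)\ge2$. So
every member of $\K$ is a cluster of more than half of the gene trees. In
particular, $\K$ can be computed in polynomial time, and any two of its members
are nested or disjoint. Since $\K$ contains $X$ and all singletons, it is the
cluster set of a rooted tree $K$, which need not be binary. Let $u=2n-1-|\K|$.
Then $u$ is the sum of $d-2$ over all internal nodes of $K$, where $d$ is the
number of children of the node.

\begin{lem}\label{lem:lower}
Every $X$-tree $S$ has at most $2\kappa(S)$ clusters outside $\K$ and satisfies
$\kappa(S)\ge\sum_{A\in\K}f(A)+u/2$.
\end{lem}

\begin{proof}
Suppose that $w$ clusters of $S$ are outside $\K$. Each of them contributes at
least $1/2$ to $\kappa(S)$, which proves the first statement. Exactly $w-u$
members of $\K$ are not clusters of $S$, and each has $f(A)<1/2$. Thus,
$\kappa(S)\ge\sum_{A\in\K}f(A)-(w-u)/2+w/2$.
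\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
(i) Replace every node of $K$ that has $d\ge3$ children by a balanced binary
tree on these children. Each child then lies in at most $\lg d$ of the new
clusters created at this node. Since
$\ell_G(A\cup A')\le\ell_G(A)+\ell_G(A')$ for disjoint sets $A$ and $A'$, a new
cluster that is the union of $j$ children has $f$-value less than $3j/2$. The
new clusters at this node therefore cost at most
$\frac32d\lg d\le\frac92(d-2)\lg d$ in total. By Lemma~\ref{lem:lower},
$d\le u+2\le2\kappa+2$. With $\Lambda=\lg\min\{n,2\kappa+2\}\ge1$, the
resulting tree $S$ satisfies
\[
 \kappa(S)\le\sum_{A\in\K}f(A)+\tfrac92u\Lambda\le9\Lambda\kappa,
\]
again by Lemma~\ref{lem:lower}.

(ii) A \emph{frontier} of $Y\in\K$ is a partition of $Y$ into members of $\K$.
A frontier with at most $b$ parts is the leaf set of a subtree of $K$ that is
rooted at $Y$ and contains all children of each of its internal nodes. This
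subtree has fewer than $2b$ nodes, and it is determined by recording, in
preorder, which of its nodes are leaves. So $Y$ has at most $4^b$ such
frontiers, and we can list them by trying all these records. Let $\F_b$ consist
of all nonempty unions of parts of a frontier with at most $b$ parts, over all
$Y\in\K$. Then $\K\subseteq\F_b$ and $|\F_b|\le2n\cdot8^b$.

We claim that all clusters of an optimal tree $S^*$ are in $\F_b$ if
$b\ge\lfloor2\kappa\rfloor+2$. Let $A\notin\K$ be a cluster of $S^*$, and let
$Y$ be the smallest cluster of $S^*$ that is in $\K$ and contains $A$. The
maximal clusters of $S^*$ that are in $\K$ and are properly contained in $Y$
form a frontier of $Y$, and $A$ is a union of its parts. If there are $d$
parts, then $S^*$ has $d-2$ clusters strictly between these parts and $Y$, none
of which is in $\K$. By Lemma~\ref{lem:lower}, $d-2\le2\kappa$, which proves
the claim.

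A best tree with all clusters in $\F_b$, if there is one, is found by the
dynamic program of Than and Nakhleh~\cite{than}. The value of a singleton is
$0$. The value of any other $A\in\F_b$ is $f(A)$ plus the minimum total value
of two members of $\F_b$ that partition $A$, or $\infty$ if there are none.
This takes $2^{O(b)}\mathrm{poly}(n,t)$ time. We run it for $b=2,3,\dots$ until
it returns a tree $S$ with $\lfloor2\kappa(S)\rfloor+2\le b$. By the claim,
this tree is optimal, and we stop at $b=\lfloor2\kappa\rfloor+2$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Under the UGC, none of the standard gene tree parsimony costs can be
approximated within a constant factor unless $\mathrm{P}=\mathrm{NP}$, even
with only two genes, no missing taxa and no repeated labels. For deep
coalescence, complete data nevertheless helps. It allows a logarithmic
approximation ratio, and an efficient exact algorithm whenever the average gene
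tree is close to the optimal species tree.

Two questions remain. First, our bounds for deep coalescence leave a gap
between every constant and $O(\log n)$. Is there a polynomial-time algorithm
with ratio $o(\log n)$, even for two gene trees? Second, our algorithms do not
apply to the duplication cost alone. Can this cost be approximated within a
polylogarithmic factor on complete gene trees? By Theorem~\ref{thm:dup}, any
ratio obtained for it carries over to DFVS, up to a factor of two and a
polynomial change in the instance size.

\end{document}
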